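\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{{\sf 1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal embeddings by signed unbiased shifts of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"orters and Redl showed that the Bertoin--Le Jan time $T_*$ minimises every concave moment among the nonnegative unbiased shifts of Brownian motion with given orthogonal initial and target laws. We determine how much can be gained by allowing negative times. For Brownian motion started at a point and an arbitrary target, every unbiased shift $T$ embedding the target satisfies $\E\psi(|T|)\ge\kappa\,\E\psi(T_*)$ for all nonnegative concave $\psi$, where $\kappa=\Gamma(\frac14)\Gamma(\frac78)/\Gamma(\frac18)=0.5243\ldots$ is best possible. For an arbitrary initial law the inequality holds with the constant $\frac12$. We also construct a signed unbiased shift that minimises $\E[|T|\wedge t]$ exactly, and show that the minimum is asymptotic to $\kappa\,\E[T_*\wedge t]$ whenever both laws have a first moment.
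\end{abstract}

\maketitle

\section{Introduction}

Let $(B_s\colon s\in\R)$ be a two-sided Brownian motion, and write $\p_\mu,\E_\mu$ when $B_0$ has law $\mu$. Following Last, M\"orters and Thorisson~\cite{LMT14}, we call a real random time $T$ an \emph{unbiased shift} if $(B_{T+s}-B_T\colon s\in\R)$ is a two-sided Brownian motion independent of $B_T$. If moreover $B_T\sim\nu$, we say that $T$ \emph{embeds} $\nu$, or that it is a \emph{solution}. Extra randomisation is allowed. Let $\ell^x$ be the local time measure at $x$, put $\ell^\mu=\int\ell^x\mu(dx)$, and define a continuous process $X$ by
\[
X_0=0,\qquad X_r-X_s=\ell^\mu[s,r]-\ell^\nu[s,r]\quad\text{for }s<r.
\]
It is shown in~\cite{LMT14} that, for orthogonal $\mu$ and $\nu$, the stopping time
\begin{equation}\label{tstar}
T_*=\inf\{s>0\colon X_s=0\},
\end{equation}
which goes back to Bertoin and Le Jan~\cite{BL92}, is a solution. M\"orters and Redl~\cite{MR17} proved that $\E_\mu\psi(T_*)\le\E_\mu\psi(T)$ for every \emph{nonnegative} solution $T$ and every concave $\psi\ge0$.

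This paper treats solutions of arbitrary sign, a problem raised for Markov chains in the concluding remarks of~\cite{MR16}. For signed solutions with $\mu=\delta_0$ it is known from~\cite{LMT14} that $\E_0|T|^{1/2}=\infty$. Lower bounds on the truncated moments $\E[|T|\wedge t]$ of signed shifts were derived from the shift-coupling inequality by Liggett~\cite{L02} for extra head schemes, and by Huesmann~\cite{H16} for stationary random measures. For the existence and uniqueness of optimal invariant transports with strictly concave costs see Huesmann and M\"uller~\cite{HM23}. These results do not identify the optimal cost. Our main theorem compares it with the cost of $T_*$, in terms of the number
\[
\kappa=\frac{\Gamma(1/4)\,\Gamma(7/8)}{\Gamma(1/8)}=0.5243\ldots
\]

\begin{thm}\label{T:main}
Let $\mu$ and $\nu$ be orthogonal probability measures on $\R$.
\begin{itemize}
\item[(a)] If $\mu$ or $\nu$ is a point mass, then every unbiased shift $T$ embedding $\nu$ satisfies
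\begin{equation}\label{main}
\kappa\,\E_\mu\psi(T_*)\le\E_\mu\psi(|T|)\qquad\text{for all concave }\psi\colon[0,\infty)\to[0,\infty).
\end{equation}
\item[(b)] For arbitrary $\mu$ and $\nu$, inequality \eqref{main} holds with $\frac12$ in place of $\kappa$.
\item[(c)] If $\mu$ and $\nu$ have finite first moments, then
\[
\lim_{t\to\infty}\ \min_T\ \frac{\E_\mu[|T|\wedge t]}{\E_\mu[T_*\wedge t]}=\kappa,
\]
where the minimum is over all unbiased shifts embedding $\nu$. In particular, there is no such pair $\mu,\nu$ for which $\kappa$ in \eqref{main} can be replaced by a larger constant.
\end{itemize}
\end{thm}

The minimiser in (c) can be described explicitly. We shall see that the zeros of $X$ form a sequence $\dots<S_{-1}<S_0=0<S_1<\cdots$, and that for every $t>0$ the gaps $g_n=S_n-S_{n-1}$ with $g_n\ge t$ cut $\Z$ into finite \emph{blocks}. Within each block, select disjoint pairs $\{n-1,n\}$ so as to maximise the sum of the weights $t-g_n$ of the selected pairs. Break ties by a fixed rule that uses only positions within the block. Then put
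\[
T_t=\begin{cases}S_{\pm1}&\text{if $0$ is paired with $\pm1$},\\
\min\{S_n\colon n>0\text{ unpaired}\}&\text{if $0$ is unpaired.}\end{cases}
\]

\begin{thm}\label{T:opt}
For all orthogonal $\mu,\nu$ and all $t>0$, the non-randomised time $T_t$ is an unbiased shift embedding $\nu$. It minimises $\E_\mu[|T|\wedge t]$ among all unbiased shifts $T$ embedding $\nu$.
\end{thm}

\begin{remark}\
\begin{itemize}
\item[(a)] Theorem~\ref{T:main}(a) covers the classical embedding problem $\mu=\delta_0$, with no moment condition on $\nu$. When neither measure is a point mass we obtain the sharp constant only asymptotically. The best constant valid for all pairs lies in $[\frac12,\kappa]$, and we do not know whether it equals $\kappa$.
\item[(b)] A signed solution can have a finite concave moment only if $T_*$ does. For example, if $\mu=\delta_0$, then \cite[Theorem 8.1]{LMT14} gives $\E_0|T|^{1/4}=\infty$ for every solution.
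\item[(c)] Splitting a concave transport problem on the line along level sets is a known device, see Juillet~\cite{J20} and Holroyd, Janson and W\"astlund~\cite{HJW22}. The recursion \eqref{rec} below is the usual one for maximum weight matchings, see~\cite{AS04}. The functional \eqref{flat} and its level set decomposition are those of Chan and Esedo\=glu~\cite{CE05}. The factor $2$ in Theorem~\ref{T:main}(b) is analogous to the one between capacities and hitting probabilities in~\cite{BPP95}.
\end{itemize}
\end{remark}

\section{Preliminaries and plan of the proof}

We use the setting of~\cite{LMT14}. On the space of continuous paths let $\vartheta_s\omega=\omega(s+\cdot)$. The $\sigma$-finite measure $\p=\int\p_x\,dx$ is shift invariant, and $\E$ denotes its integral. Local times are occupation densities, taken in a shift covariant version. Besides the fact that $T_*$ is a finite solution, we need two results from~\cite{LMT14,LT09}, see also \cite[Section 2]{MR17}. The first is the Campbell formula: for measurable $f\ge0$,
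\begin{equation}\label{campbell}
\E\int f(\vartheta_sB,s)\,\ell^\mu(ds)=\E_\mu\int f(B,s)\,ds.
\end{equation}
For the second, let $T$ be a solution, let $\theta_\omega(s,\cdot)$ be the conditional law of $s+T$ given $B=\vartheta_s\omega$, and put $\theta(ds,dr)=\theta(s,dr)\ell^\mu(ds)$. Then the marginals of $\theta$ are $\ell^\mu$ and $\ell^\nu$, $\p$-almost everywhere. By \eqref{campbell},
\begin{equation}\label{campbell2}
\E\iint f(s,r)\,\theta(ds,dr)=\E_\mu\int f(s,s+T)\,ds.
\end{equation}

We also use Banach's indicatrix formula. If $Z$ is continuous and locally of bounded variation, with variation measure $|dZ|$, then
\begin{equation}\label{banach}
\int f(s)\,|dZ|(ds)=\int_\R\ \sum_{s\colon Z_s=y}f(s)\,dy.
\end{equation}
Since $\mu$ and $\nu$ are orthogonal, so are $\ell^\mu$ and $\ell^\nu$. Hence $|dX|=2\ell^\pi$, where $\pi=\frac12(\mu+\nu)$.

\begin{lemma}\label{L:zeros}
Under $\p_\pi$ the following statements hold.
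\begin{itemize}
\item[(a)] Almost surely, the zeros of $X$ form an increasing sequence $(S_n\colon n\in\Z)$, unbounded in both directions, with $S_0=0$ and $S_1=T_*$, and $X$ changes sign at each of them. For odd $n$ the shift $\vartheta_{S_n}$ interchanges $\p_\mu$ and $\p_\nu$.
\item[(b)] The triples $(B_0,B_{S_1},S_1)$ and $(B_{S_1},B_0,S_1)$ have the same law. In particular, $(B_{S_1},S_1)$ under $\p_\mu$ has the law of $(B_0,S_1)$ under $\p_\nu$.
\item[(c)] Almost surely, for every $t$, we have $g_n>t$ for infinitely many positive and infinitely many negative $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the time scale given by $|dX|$, the function $X$ is Lipschitz with derivative $\pm1$ almost everywhere. Therefore $\ell^\mu$-almost every $s$ satisfies $(X_r-X_s)(r-s)>0$ for all $r\ne s$ close to $s$. By \eqref{campbell} this holds at $s=0$, $\p_\mu$-almost surely. Under $\p_\nu$ the sign is reversed. The shift by $T_*$ maps $\p_\mu$ to $\p_\nu$ and, by symmetry, $\p_\nu$ to $\p_\mu$. By time reversal the same is true of the shift to the last negative zero. Iterating gives the times $S_n$. Their gaps are positive and stationary under $\p_\pi$, so $S_n\to\pm\infty$ as $n\to\pm\infty$.

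(b) By stationarity the first triple has the law of $(B_{S_{-1}},B_0,-S_{-1})$. Now reverse time. The second claim follows by restricting to $B_0\in A$, where $\mu(A)=\nu(A^c)=1$.

(c) For $\pi$-almost every $x$, the process $X$ has a deterministic sign on $(0,S_1)$ under $\p_x$. If $\varepsilon$ is small, the first visit to $x$ after time $\varepsilon$ precedes $S_1$ with positive probability. Repeating this event more than $t/\varepsilon$ times shows that $\p_x(S_1>t)>0$. The stationary sequence $\p_{B_{S_n}}(S_1>t)$, $n\ge0$, is thus positive and has an infinite sum. The conditional Borel--Cantelli lemma and time reversal finish the proof.
\end{proof}

By \eqref{campbell} and \eqref{banach}, for $\p$-almost every path and almost every $y$ in the range of $X$, the path properties in (a) and (c) hold for $\vartheta_sB$ at every $s$ with $X_s=y$. Put
\[
U(t)=\E_\mu[T_*\wedge t]=\int_0^t\p_\pi(S_1>s)\,ds,
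\]
where the second equality uses (b). Write $\osc$ for the maximum minus the minimum. Counting the last point of every level set in $[0,n]$, we obtain
\begin{equation}\label{osc}
\E\osc_{[0,n]}X=\E\int_0^n\1\{S_1\circ\vartheta_s>n-s\}\,|dX|(ds)=2U(n).
\end{equation}

The proof has four parts. In Section~\ref{S:path} we optimise on each level set separately, which gives Theorem~\ref{T:opt} and a formula for the minimal cost $V(t)$. In Section~\ref{S:rev} we use reversibility to bound $V$ from below by averages of $M(s)=\E|X_s|$. Section~\ref{S:point} compares $M$ with $U$ when $\mu$ is a point mass. In Section~\ref{S:scal} we choose the right average, which produces $\kappa$, and show that nothing is lost for large $t$.

\section{The pathwise problem}\label{S:path}

Fix $t>0$. The recursion
\begin{equation}\label{rec}
Y_n=(t-g_n-Y_{n-1})^+,\qquad n\in\Z,
\end{equation}
has a unique solution in $[0,t]^\Z$, because it forces $Y_n=0$ whenever $g_n\ge t$. The variable $Y=Y_0$ is a function of $(B_s\colon s\le0)$, and $Y_n=Y\circ\vartheta_{S_n}$. Define
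\[
V(t)=t-2\,\E_\pi Y.
\]
For a continuous function $f$ on $[0,n]$ let
\begin{equation}\label{flat}
C_{t,n}(f)=\inf_Z\Big\{\int_0^n|f_s-Z_s|\,ds+\frac t2\,|dZ|[0,n]\Big\},
\end{equation}
the infimum being over continuous $Z$ of bounded variation. This is a seminorm, bounded by $n\|f\|_\infty$.

\begin{prop}\label{P:path}
The time $T_t$ is a solution with $\E_\mu[|T_t|\wedge t]\le V(t)$. For every solution $T$ and every $n>0$,
\begin{equation}\label{sandwich}
nV(t)-2tU(n)\le\E\,C_{t,n}(X)\le n\,\E_\mu[|T|\wedge t].
\end{equation}
\end{prop}

Since $U(n)/n\to0$, the proposition implies Theorem~\ref{T:opt} and shows that the minimum equals $V(t)$.

\begin{proof}
\textbf{Step 1: the time $T_t$.} By Poincar\'e recurrence, the set of unpaired indices is almost surely either empty or unbounded in both directions. Send every paired index to its partner and every unpaired index to the next unpaired one. This defines a bijection $\tau$ of $\Z$, in a shift covariant way, and $T_t=S_{\tau(0)}$. It reverses parity, since successive unpaired indices are separated by complete pairs. Lemma~\ref{L:zeros}(a) gives
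\[
\p_\mu(\vartheta_{T_t}B\in\cdot)=\sum_{n\text{ odd}}\p_\nu(\tau(-n)=0,\,B\in\cdot)=\p_\nu,
\]
so $T_t$ is a solution.

Let $v_n$ be the weight of the pair containing $n$, with $v_n=0$ if $n$ is unpaired. Then $|T_t|\wedge t\le t-v_0$. As $v_{\tau(0)}=v_0$, we have $\E_\mu v_0=\E_\nu v_0=\E_\pi v_0$. Within a block, let $m_n$ be the largest total weight attainable using only indices up to $n$. Then $m_n=\max\{m_{n-1},m_{n-2}+t-g_n\}$, with the value $0$ at and before the first index of the block. Hence $m_n-m_{n-1}=Y_n$, and $v_n-2Y_n$ sums to zero over every block. By stationarity, $v_0-2Y_0$ has the same mean under $\p_\pi$ as the average of this sequence over the block containing $0$. Thus $\E_\pi v_0=2\E_\pi Y$, which proves the first claim.

\smallskip
\textbf{Step 2: the upper bound in \eqref{sandwich}.} Let $\theta'$ and $\theta''$ be the restrictions of $\theta$ to $\{|r-s|\le t\}$ and to its complement, and put
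\[
Z_u=X_u-\iint\big(\1\{s\le u\}-\1\{r\le u\}\big)\,\theta'(ds,dr).
\]
Then $dZ$ is the difference of the marginals of $\theta''$, so $Z$ is admissible in \eqref{flat}. By \eqref{campbell2},
\[
\E\int_0^n|X_u-Z_u|\,du\le n\,\E_\mu\big[|T|;|T|\le t\big],\qquad\E\,|dZ|[0,n]\le2n\,\p_\mu(|T|>t).
\]

\textbf{Step 3: the lower bound in \eqref{sandwich}.} Fix a typical path and an admissible $Z$. For almost every $y\in X([0,n])$ the level set $\{X=y\}$ is as in Lemma~\ref{L:zeros}, the number $k(y)$ of points in $\{Z=y\}$ is finite, and $y\notin\{X_0,X_n,Z_0,Z_n\}$. On $\{X=y\}$ define $G(s)=\pm(\frac t2-Y\circ\vartheta_s)$, with the plus sign at upcrossings and the minus sign at downcrossings, and interpolate linearly. Then $|G|\le\frac t2$. Also $|G'|\le1$, because the signs alternate and \eqref{rec} gives
\[
0\le t-Y_j-Y_{j-1}=g_j\wedge(t-Y_{j-1})\le g_j .
\]
Integrating by parts with the step functions $\chi=\1\{X>y\}$ and $\zeta=\1\{Z>y\}$, we find
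\begin{align*}
\sum_{s\in[0,n]\colon X_s=y}\big(\tfrac t2-Y\circ\vartheta_s\big)=\int_0^nG\,d\chi
&=\int_0^nG\,d\zeta+\big[G(\chi-\zeta)\big]_0^n-\int_0^n(\chi-\zeta)G'\,ds\\
&\le\tfrac t2\,k(y)+t+\int_0^n|\chi-\zeta|\,ds.
\end{align*}
Integrate over $y\in X([0,n])$, use \eqref{banach} for $X$ and for $Z$, and take the infimum over $Z$. This yields
\[
\int_0^n\big(\tfrac t2-Y\circ\vartheta_s\big)\,|dX|(ds)\le C_{t,n}(X)+t\osc_{[0,n]}X.
\]
It remains to integrate with respect to $\p$, using \eqref{campbell} and \eqref{osc}.
\end{proof}

\section{Reversibility}\label{S:rev}

Let $N(r)=\#\{k\ge1\colon S_k<r\}$ and
\[
M(s)=2\int_0^s\E_\pi(-1)^{N(r)}\,dr.
\]
By \eqref{campbell} and \eqref{banach}, this is the $\p$-integral of the measure of the levels crossed an odd number of times during $[0,s]$. In other words, $M(s)=\E|X_s|$. We write $\mathbf P,\mathbf E$ when dealing with auxiliary random variables.

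\begin{prop}\label{P:rev}
We have $V(t)\ge\frac12U(t)$. If $\xi,\xi'$ are independent and identically distributed with values in $[0,1]$, then
\begin{equation}\label{average}
V(t)\ge\mathbf E\,M(t|\xi-\xi'|).
\end{equation}
\end{prop}

If $\xi$ is uniform on $\{0,1\}$, then \eqref{average} is the shift-coupling bound $V\ge\frac12M$ of the kind used in~\cite{L02,H16}. The freedom to choose the law of $\xi$ is what leads to the sharp constant.

On $L^2([0,t]\times\R,ds\otimes\pi)$ define the contractions
\[
Qf(s,x)=\E_x\big[f(s-S_1,B_{S_1});S_1<s\big],\qquad Jf(s,x)=f(t-s,x),\qquad K=QJ.
\]

\begin{lemma}\label{L:h}
The operator $K$ is self-adjoint. The function $h(s,x)=\p_x(Y\le t-s)$ satisfies
\begin{equation}\label{heq}
h+Kh=1,\qquad V(t)=2\langle h,1\rangle-t=\langle h,h-K^2h\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\langle Kf,f'\rangle=\E_\pi\int\1\{S_1<s<t\}\,f(t+S_1-s,B_{S_1})\,f'(s,B_0)\,ds.
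\]
The substitution $s\mapsto t+S_1-s$ and Lemma~\ref{L:zeros}(b) show that this is symmetric in $f$ and $f'$. For $0<s<t$, the recursion \eqref{rec} shows that $Y_0>t-s$ if and only if $Y_{-1}<s-g_0$. The strong Markov property of the time-reversed path at $-S_{-1}$ therefore gives $1-h=Kh$. Here the difference between strict and weak inequalities affects only a null set of $s$. Finally $\langle h,1\rangle=t-\E_\pi Y$, whence
\[
V(t)=\langle2h-1,1\rangle=\langle h-Kh,h+Kh\rangle=\langle h,h-K^2h\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rev}]
The operator $\mathrm{Id}-K^2$ is nonnegative and maps $h$ to $1-K1$. Evaluating its quadratic form at $JF-h$, for any $F\in L^2$, gives
\[
0\le\|F\|^2-\|QF\|^2-2\langle F-QF,1\rangle+V(t),
\]
that is,
\begin{equation}\label{var}
V(t)\ge\langle F-QF,\,2-F-QF\rangle.
\end{equation}
For $F=\frac12$ the first factor is nonnegative with integral $\frac12U(t)$, and the second is at least $1$. This proves the first claim.

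For the second, let $u(s)=2\mathbf P(t\xi<s)$. The functions $Q^ku(s,x)=\E_xu(s-S_k)$ decrease to zero. So $F=\sum_{k\ge0}(-1)^kQ^ku$ converges boundedly, and
\[
F+QF=u,\qquad(F-QF)(s,x)=2\,\mathbf E\big[\E_x(-1)^{N(s-t\xi)};t\xi<s\big].
\]
Since $2-u(s)=2\mathbf P(t\xi'\ge s)$, the right-hand side of \eqref{var} equals
\[
4\,\mathbf E\int\1\{t\xi<s\le t\xi'\}\,\E_\pi(-1)^{N(s-t\xi)}\,ds=\mathbf E\,M(t|\xi-\xi'|).\qedhere
\]
\end{proof}

\section{Starting from a point}\label{S:point}

In this section $\mu=\delta_0$ and $\nu\{0\}=0$. Our aim is the following comparison.

\begin{prop}\label{P:point}
For almost every $s>0$ we have $M(s)\ge U(s)$ and $M(s)\ge\frac43\,sU'(s)$.
\end{prop}

We shall show that both differences have completely monotone Laplace transforms. Let $\lambda>0$ and $a=\sqrt{2\lambda}$, and write $\hat f=\lambda^2\int_0^\infty e^{-\lambda s}f(s)\,ds$. Integrals with no indicated measure are with respect to Lebesgue measure on $\R$.

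Let $H_x=\inf\{s\ge0\colon B_s=x\}$, and $\rho_y=\inf\{s\ge0\colon X_s>y\}$ for $y\ge0$. The process $X$ increases only when $B=0$, and $\rho_0=0$ under $\p_0$. Hence $(\rho_y)$ is a subordinator under $\p_0$, possibly killed, and $\E_0e^{-\lambda\rho_y}=e^{-y\Phi}$ for some $\Phi=\Phi(\lambda)\in(0,\infty)$. Put $w(x)=\E_xe^{-\lambda\rho_0}$. The strong Markov property gives $w(0)=1$ and
\begin{equation}\label{ratio}
\frac{w(z)}{w(x)}=\E_z\exp\big(-\lambda H_x-\Phi\,\ell^\nu[0,H_x]\big)\qquad\text{for $x$ between $0$ and $z$}.
\end{equation}
In particular $w$ is continuous and monotone on each half-line, with $0<w(x)\le e^{-a|x|}$.

The process $e^{-\lambda s+\Phi X_s}w(B_s)$, stopped at $\rho_y$, is the martingale with terminal value $e^{y\Phi-\lambda\rho_y}$. Integration by parts shows that
\[
e^{-\lambda s}w(B_s)+\Phi\int_0^se^{-\lambda r}w(B_r)\,dX_r
\]
is a local martingale. It is dominated by an integrable variable, as $\E_x\int_0^\infty e^{-\lambda r}\ell^z(dr)=e^{-a|x-z|}/a$. Therefore
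\begin{equation}\label{weq}
w(x)=\frac\Phi a\int e^{-a|x-z|}w(z)\,(\delta_0-\nu)(dz),\qquad w''=a^2w-2\Phi w\,(\delta_0-\nu).
\end{equation}
Define $\beta$ by $|w'|=(a+\beta)w$. Differentiating the first formula gives, for almost every $x>0$,
\begin{equation}\label{beta}
\beta(x)=2\Phi\int_{(x,\infty)}e^{-a(z-x)}\,\frac{w(z)}{w(x)}\,\nu(dz),
\end{equation}
and symmetrically for $x<0$. Thus $\beta$ is nonnegative, bounded and integrable, and it vanishes at infinity. We abbreviate
\begin{gather*}
q_k=\int w^k\,d\nu,\qquad c=\frac{a^2}{\Phi^2(1-q_2)},\qquad \Pi=\int\beta w,\qquad\alpha=1-\frac\Pi2,\qquad D=1+\frac1{2a}\int\beta^2w^2,\\
I_0=\int\beta w\,(1-e^{-a|x|}),\qquad I_1=\int\beta w\,(1-w),\qquad I_2=\int\beta\,(1-w).
\end{gather*}

\begin{lemma}\label{L:laplace}
We have
\begin{gather}
2\alpha-1=I_2+\frac1{2a}\int\beta^2,\qquad2\alpha-D=I_2+\frac1{2a}\int\beta^2(1-w^2),\label{id1}\\
\hat M-\hat U=c\,\alpha(2\alpha-D),\label{id2}\\
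\big(3M-4sU'\big)^{\wedge}=c\Big[2\alpha(2\alpha-D)-2I_1+\tfrac12\Pi^2+DI_0\Big]+4\lambda\int(-\partial_\lambda w)(1-e^{-a|x|})\,d\nu.\label{id3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{weq} we have $(w'/w)'+(a+\beta)^2-a^2=-2\Phi(\delta_0-\nu)$. The right-hand side has total mass zero, and $w'/w\to\mp a$ at $\pm\infty$. Hence $\int\beta+\frac1{2a}\int\beta^2=1$, which is \eqref{id1}.

From $\int|w'|=2$ and $\int|w'|w=1$ we get
\begin{equation}\label{moments}
a\int w=2\alpha,\qquad a\int w^2=1-\int\beta w^2=\alpha^2+I_1-\tfrac14\Pi^2.
\end{equation}
Testing the differential equation in \eqref{weq} against $1$ and against $w$ now gives
\[
\Phi(1-q_1)=a\alpha,\qquad\Phi(1-q_2)=\tfrac12\int(w'^2+a^2w^2)=aD.
\]
In particular $cD=a/\Phi$.

For $\nu$-almost every $x$ we have $\rho_0=S_1$ under $\p_x$. So Lemma~\ref{L:zeros}(b) yields $\E_0[e^{-\lambda S_1};B_{S_1}\in dx]=w(x)\nu(dx)$. Every second point of the sequence $(B_{S_k})$ is $0$. Consequently
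\[
\E_\pi e^{-\lambda S_{2j+1}}=q_1q_2^j,\qquad\E_\pi e^{-\lambda S_{2j+2}}=\tfrac12(q_2+q_1^2)\,q_2^j,
\]
and
\[
\hat U=1-q_1=c\,\alpha D,\qquad\hat M=2+4\sum_{k\ge1}(-1)^k\E_\pi e^{-\lambda S_k}=\frac{2(1-q_1)^2}{1-q_2}=2c\,\alpha^2.
\]
This proves \eqref{id2}.

The transform of $2sU'-U$ is $(1-2\lambda\partial_\lambda)\hat U$. To compute it, we use \eqref{weq} at $x=0$ to write
\begin{equation}\label{atzero}
\frac a\Phi=1-\int e^{-a|x|}w\,d\nu,\qquad\hat U=\frac a\Phi-\int w\,(1-e^{-a|x|})\,d\nu.
\end{equation}
If $\tilde w,\tilde\Phi$ belong to another parameter $\tilde\lambda$, then integrating $w''\tilde w-\tilde w''w$ gives
\[
(\lambda-\tilde\lambda)\int w\tilde w=(\Phi-\tilde\Phi)\Big(1-\int w\tilde w\,d\nu\Big).
\]
Hence $\partial_\lambda\Phi=\int w^2/(1-q_2)$, and $(1-2\lambda\partial_\lambda)(a/\Phi)=c\,a\int w^2$. Moreover, by \eqref{beta} and Fubini's theorem,
\[
\int w\,\big(1-e^{-a|x|}-a|x|e^{-a|x|}\big)\,d\nu=\frac a{2\Phi}\,I_0=\tfrac12cDI_0.
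\]
Applying $1-2\lambda\partial_\lambda$ to the second formula in \eqref{atzero} therefore gives
\[
(2sU'-U)^\wedge=c\,a\int w^2-\tfrac12cDI_0-2\lambda\int(-\partial_\lambda w)(1-e^{-a|x|})\,d\nu.
\]
Now \eqref{id3} follows from \eqref{moments} and $3M-4sU'=2(M-U)+M-2(2sU'-U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:point}]
Let $\cC$ be the cone of completely monotone functions of $\lambda$, that is, of finite Laplace transforms of nonnegative measures on $[0,\infty)$. It is closed under products and under convergent sums and mixtures. It contains
\[
\frac1a,\quad e^{-a|x|},\quad\frac{1-e^{-a|x|}}a=\int_0^{|x|}e^{-az}\,dz,\quad e^{-y\Phi},\quad\frac1\Phi,\quad w,\quad-\partial_\lambda w,
\]
as well as the ratios \eqref{ratio}. By geometric series and \eqref{atzero}, it contains $1/(1-q_2)$ and $\Phi/a$. By \eqref{beta} it contains $\beta/\Phi$, and hence also $\beta/a$ and
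\[
\frac{1-w(x)}a=\Big|\int_0^x\Big(1+\frac\beta a\Big)w\Big|.
\]
It follows that the cone $\cP=a\Phi\,\cC$ contains
\[
1,\quad\beta,\quad1-w,\quad\beta(1-w),\quad\beta(1-e^{-ar})\ \ (r\ge0),\quad\frac{\beta^2}a,\quad\frac{\beta^2(1-w^2)}a.
\]
By \eqref{id1} it therefore contains $I_0$, $I_2$, $D-1$, $2\alpha-1$ and $2\alpha-D-I_2$.

Write $f\preceq g$ if $g-f\in a^2\Phi^2\cC$. Elements of $\cP$, and products of two of them, are $\succeq0$. Thus
\begin{equation}\label{chain}
0\preceq I_2\preceq2\alpha(2\alpha-D),\qquad I_0\preceq DI_0,\qquad I_2-I_1=\int\beta(1-w)^2\succeq0.
\end{equation}
For $x>0$ we have $e^{-ax}-w(x)=\int_0^xe^{-a(x-z)}(\beta w)(z)\,dz$, and symmetrically for $x<0$. Hence
\[
I_1-I_0=\frac12\iint_{xz>0}e^{-a|x-z|}(\beta w)(x)\,(\beta w)(z)\,dx\,dz\preceq\tfrac12\Pi^2.
\]
Together with \eqref{chain} this gives
\[
2I_1-\tfrac12\Pi^2-DI_0\preceq I_1\preceq I_2\preceq2\alpha(2\alpha-D).
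\]
So both $\alpha(2\alpha-D)$ and the square bracket in \eqref{id3} are $\succeq0$. Now $c\,a^2\Phi^2/\lambda^2=4/(1-q_2)\in\cC$, and the last term of \eqref{id3} lies in $\lambda^2\cC$. By Lemma~\ref{L:laplace}, the Laplace transforms of $M-U$ and $3M-4sU'$ belong to $\cC$. By uniqueness of Laplace transforms, both functions are nonnegative almost everywhere.
\end{proof}

\section{Scaling}\label{S:scal}

From now on $\xi$ and $\xi'$ are independent, with density proportional to $(v(1-v))^{-7/8}$ on $(0,1)$. Note that $\mathbf E\,\xi^{3/4}=\kappa$. Part (a) of the next lemma is the classical equilibrium property of this law, see P\'olya and Szeg\H o~\cite{PS31}.

\begin{lemma}\label{L:beta}\
\begin{itemize}
\item[(a)] The function $\varphi(s)=\mathbf E[(s-\xi)^{-1/4};\xi<s]$ satisfies $\varphi(s)=\varphi(1-s)$ on $(0,1)$, and $\mathbf E|\xi-\xi'|^{3/4}=\kappa$.
\item[(b)] If $j$ is the density of $|\xi-\xi'|$, then $b(s)=s^{-3/4}\int_0^sv^{3/4}j(v)\,dv$ is nondecreasing on $(0,1]$.
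\end{itemize}
\end{lemma}

\begin{proof}
(a) The substitution $v/(1-v)=zs/(1-s)$ gives
\[
|v-s|^{-1/4}(v(1-v))^{-7/8}\,dv=(s(1-s))^{-1/8}\,|z-1|^{-1/4}z^{-7/8}\,dz.
\]
This measure is invariant under $z\mapsto1/z$. Hence $\varphi(s)=\mathbf E[(\xi-s)^{-1/4};\xi>s]$, which equals $\varphi(1-s)$. It also follows that $\mathbf E|s-\xi|^{3/4}$ is constant on $[0,1]$, and its value at $s=0$ is $\kappa$.

(b) Substituting $v=(1-s)z$ in the convolution integral for $j$ shows that $sj(s)$ is a constant multiple of
\[
s^{1/8}(1-s)^{-3/4}\int_0^1\Big[z(1-z)\Big(1+\frac{(1-s)^2}s\,z(1-z)\Big)\Big]^{-7/8}dz.
\]
This increases with $s$, and therefore so does $b(s)=\int_0^1v^{-1/4}\,sv\,j(sv)\,dv$.
\end{proof}

\begin{lemma}\label{L:univ}
If $\mu$ and $\nu$ have finite first moments, then $t^{-3/4}U(t)$ has a positive finite limit as $t\to\infty$, and $V(t)/U(t)$ has a limit that does not depend on $\mu$ and $\nu$.
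\end{lemma}

\begin{proof}
The function $F(x)=(\mu-\nu)(-\infty,x]$ is bounded and integrable. Let $\sigma=2\|F\|_2>0$. The It\^o--Tanaka formula reads
\[
X_s=2\int_{B_0}^{B_s}F(x)\,dx-2\int_0^sF(B_r)\,dB_r,
\]
and the first term is bounded. By Doob's inequality, $\E_0\sup_{[0,n]}X^2=O(\sqrt n)$. We use the second order limit theorem of Papanicolaou, Stroock and Varadhan, in its form for additive functionals \cite[Section XIII.2]{RY}: under $\p_0$, the processes $(t^{-1/4}X_{ts}\colon s\ge0)$ converge in law, for the locally uniform topology, to $\sigma\Xi$. Here $\Xi_s=W(\ell^0[0,s])$, and $W$ is a standard Brownian motion independent of $B$.

Under $\p$ the part of the path before $H_0$ is negligible. Indeed, \eqref{campbell}, time reversal and the bound $\p_x(H_0>s)\le|x|/\sqrt s$ give
\[
\E\sup_{0\le s\le n}|X_{s\wedge H_0}|\le2\int_0^n\p_\pi(H_0>s)\,ds=O(\sqrt n).
\]
Also $\p(H_0\le s)=\sqrt s\;\p(H_0\le1)<\infty$ by scaling. Let $\|\cdot\|$ be a seminorm on $C[0,k]$ that is bounded by a multiple of the supremum norm. The strong Markov property at $H_0$ and the second moment bound give
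\begin{align*}
t^{-3/4}\,\E\|X_{t\,\cdot}\|&=\int_0^k\E_0\big\|t^{-1/4}X_{t(\cdot-v)^+}\big\|\;\p(H_0\in dv)+O(t^{-1/4})\\
&\longrightarrow\sigma\int_0^k\mathbf E\big\|\Xi_{(\cdot-v)^+}\big\|\;\p(H_0\in dv).
\end{align*}
The limit depends on $\mu$ and $\nu$ only through the factor $\sigma$. Taking the oscillation as seminorm and using \eqref{osc} proves the first claim.

Next, $C_{t,kt}(X)=t\,C_{1,k}(X_{t\,\cdot})$. So \eqref{sandwich}, with $T=T_t$ and $n=kt$, gives
\[
\Big|\frac{V(t)}{U(t)}-\frac{\E\,C_{1,k}(X_{t\,\cdot})}{k\,U(t)}\Big|\le\frac{2U(kt)}{k\,U(t)}\longrightarrow2k^{-1/4}.
\]
The second fraction on the left converges to a number that depends only on $k$. Letting $k\to\infty$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Every concave $\psi\colon[0,\infty)\to[0,\infty)$ can be written as
\[
\psi(s)=c_0+c_1\1\{s>0\}+c_2s+\int_{(0,\infty)}(s\wedge t)\,\Lambda(dt)
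\]
with $c_i\ge0$ and a nonnegative measure $\Lambda$. The functions $\1\{s>0\}$ and $s$ are increasing limits of multiples of $s\wedge t$. It therefore suffices to prove (a) and (b) for $\psi(s)=s\wedge t$. By Proposition~\ref{P:path}, this amounts to bounding $V(t)/U(t)$ from below. Part (b) is then contained in Proposition~\ref{P:rev}.

For (a), note that $U$ and $V$ are unchanged when $\mu$ and $\nu$ are interchanged or translated together. So we may assume $\mu=\delta_0$. In the notation of Lemma~\ref{L:beta} we have $j=b'+3b/(4s)$, where both terms are nonnegative, and $b(1)=\kappa$. We apply \eqref{average}, and then one inequality of Proposition~\ref{P:point} to each term:
\[
V(t)\ge\int_0^1M(ts)\,j(s)\,ds\ge\int_0^1\big(b'(s)\,U(ts)+b(s)\,t\,U'(ts)\big)\,ds=\kappa\,U(t).
\]

For (c), Lemma~\ref{L:univ} allows us to take $\mu=\delta_0$ and $\nu=\delta_1$. Then $p(s)=\p_x(S_1>s)$ is the same for $x=0$ and $x=1$, so $Q$ and $K$ act on functions of $s$ alone. Let $F(s)=\mathbf P(t\xi<s)$ and
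\[
f(s)=(F-QF)(s)=\mathbf E[p(s-t\xi);t\xi<s].
\]
As $JF=1-F$, we have $1-f=JF+KJF$. By Lemma~\ref{L:h} this gives $\langle1-f,h\rangle=\langle JF,1\rangle=t/2$, and hence
\[
V(t)=2\langle f,h\rangle=\langle f,1\rangle+\langle f-Kf,h\rangle.
\]
By Lemma~\ref{L:univ} and dominated convergence,
\[
\langle f,1\rangle=\mathbf E\,U(t(1-\xi))\sim\kappa\,U(t).
\]
Since $0\le h\le1$, it remains to show that $\|f-Kf\|_{L^1[0,t]}=o(U(t))$.

The monotone density theorem gives $tp(t)\sim\frac34U(t)$. So $p(ts)/p(t)\to s^{-1/4}$ pointwise and, by Scheff\'e's lemma, in $L^1[0,1]$. Consequently $f(t\,\cdot)/p(t)\to\varphi$ in $L^1[0,1]$. After rescaling $[0,t]$ to $[0,1]$, the operator $K$ becomes
\[
u\longmapsto\E_0\big[u(1-\cdot+S_1/t);\,S_1/t<\cdot\,\big].
\]
These are contractions of $L^1[0,1]$, and they converge strongly to the reflection $u\mapsto u(1-\cdot)$ as $t\to\infty$. By Lemma~\ref{L:beta}(a) the reflection fixes $\varphi$. Therefore $\|f-Kf\|_{L^1[0,t]}=o(tp(t))=o(U(t))$, which completes the proof.
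\end{proof}

\begin{thebibliography}{99}

\bibitem{AS04}
D.~Aldous and J.~M. Steele.
\newblock The objective method: probabilistic combinatorial optimization and local weak convergence.
\newblock In {\em Probability on Discrete Structures}, pages 1--72. Springer, Berlin, 2004.

\bibitem{BPP95}
I.~Benjamini, R.~Pemantle, and Y.~Peres.
\newblock Martin capacity for Markov chains.
\newblock {\em Ann. Probab.}, 23:1332--1346, 1995.

\bibitem{BL92}
J.~Bertoin and Y.~Le~Jan.
\newblock Representation of measures by balayage from a regular recurrent point.
\newblock {\em Ann. Probab.}, 20:538--548, 1992.

\bibitem{CE05}
T.~F. Chan and S.~Esedo\=glu.
\newblock Aspects of total variation regularized $L^1$ function approximation.
\newblock {\em SIAM J. Appl. Math.}, 65:1817--1837, 2005.

\bibitem{HJW22}
A.~E. Holroyd, S.~Janson, and J.~W\"astlund.
\newblock Minimal matchings of point processes.
\newblock {\em Probab. Theory Related Fields}, 184, 2022. arXiv:2012.07129.

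\bibitem{H16}
M.~Huesmann.
\newblock Transport cost estimates for random measures in dimension one.
\newblock {\em Electron. Commun. Probab.}, 21, 2016. arXiv:1510.03601.

\bibitem{HM23}
M.~Huesmann and B.~M\"uller.
\newblock Transportation of random measures not charging small sets.
\newblock arXiv:2303.00504, 2023.

\bibitem{J20}
N.~Juillet.
\newblock On a solution to the Monge transport problem on the real line arising from the strictly concave case.
\newblock {\em SIAM J. Math. Anal.}, 52, 2020. arXiv:1907.00681.

\bibitem{LMT14}
G.~Last, P.~M\"orters, and H.~Thorisson.
\newblock Unbiased shifts of Brownian motion.
\newblock {\em Ann. Probab.}, 42:431--463, 2014.

\bibitem{LT09}
G.~Last and H.~Thorisson.
\newblock Invariant transports of stationary random measures and mass-stationarity.
\newblock {\em Ann. Probab.}, 37:790--813, 2009.

\bibitem{L02}
T.~M. Liggett.
\newblock Tagged particle distributions or how to choose a head at random.
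\newblock In {\em In and out of equilibrium}, volume~51 of {\em Progr. Probab.}, pages 133--162. Birkh\"auser, Boston, 2002.

\bibitem{MR16}
P.~M\"orters and I.~Redl.
\newblock Skorokhod embeddings for two-sided Markov chains.
\newblock {\em Probab. Theory Related Fields}, 165:483--508, 2016.

\bibitem{MR17}
P.~M\"orters and I.~Redl.
\newblock Optimal embeddings by unbiased shifts of Brownian motion.
\newblock arXiv:1605.07529, 2016.

\bibitem{PS31}
G.~P\'olya and G.~Szeg\H o.
\newblock \"Uber den transfiniten Durchmesser (Kapazit\"atskonstante) von ebenen und r\"aumlichen Punktmengen.
\newblock {\em J. Reine Angew. Math.}, 165:4--49, 1931.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous Martingales and Brownian Motion}.
\newblock Springer, Berlin, third edition, 1999.

\end{thebibliography}
\end{document}
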